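\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\bir}{\dashrightarrow}

\title[Polarised log canonical pairs via cones]{Good minimal models of polarised log canonical pairs via cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Z.~Hu gives a good minimal model or a Mori fibre space for every projective log canonical pair which is relatively trivial over a base and whose boundary contains the pull-back of an ample $\R$-divisor. We give a short proof. It applies the relative theorem of Birkar and Hacon--Xu once, with rational coefficients, to the total space of a vector bundle. The same construction shows that $\Q$-factorial log canonical Fano pairs are Mori dream spaces.
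\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

\medskip
\textbf{Good minimal models of polarised pairs.}
By Birkar, Cascini, Hacon and McKernan \cite{BCHM}, a projective klt pair with big boundary has a good minimal model or a Mori fibre space. A log canonical (lc) pair need not admit any klt perturbation, so this does not carry over formally to lc pairs, even when the boundary contains an ample divisor. Birkar \cite{B} and Hacon--Xu \cite{HX} later constructed good minimal models of lc pairs in certain relative situations, and deduced that lc flips exist. Starting from their work, Z.~Hu obtained the following result. Our aim is to give a short proof of it.

\begin{thm}[{\cite[Theorem 1.1]{Hu}}]\label{t-main}
Let $f\colon X\to Z$ be a surjective morphism of normal projective varieties, and let $A,B\ge 0$ be $\R$-divisors on $X$ such that $(X,\Delta=A+B)$ is lc. Suppose that $K_X+\Delta\sim_\R 0/Z$, and that $A\sim_\R f^*A_Z$ for an ample $\R$-divisor $A_Z$ on $Z$. Then $(X,\Delta)$ has a good minimal model if $K_X+\Delta$ is pseudo-effective, and a Mori fibre space otherwise.
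\end{thm}

The case $f=\mathrm{id}_X$ reads as follows.

\begin{cor}[{\cite[Corollary 1.2]{Hu}}]\label{c-main}
A projective lc pair whose boundary contains an effective ample $\R$-divisor has a good minimal model or a Mori fibre space.
\end{cor}

Hu's proof \cite[Sections 3--5]{Hu} first extends the theorems of Birkar and Hacon--Xu to real coefficients. It then proceeds by induction on the dimension, through a klt case, a horizontal case and two vertical cases. It uses a canonical bundle formula, two ACC theorems, Nakayama--Zariski decompositions and a long special termination argument. Hashizume and Hu \cite[Section 5]{HH} gave a second proof, which keeps the reduction to special termination and completes it with their theory of log abundant pairs.

Very recently Hu and Huang \cite{HuHuang} proved that every minimal model program terminates in the situation of Corollary~\ref{c-main}. They use adjunction to lc centres, generalised pairs and Hashizume's work on termination \cite{Has}. Minimal models and abundance for all projective lc pairs with rational boundary have been announced in \cite{OAI1,OAI2}. We use no result from the papers mentioned in these two paragraphs.

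\medskip
\textbf{Passing to the cone.}
The idea is easiest to see when $Z=X$, $B$ is rational, and $A\sim_\Q\epsilon H$ with $H$ very ample and $0<\epsilon\le 1$. Let $\pi\colon Y\to X$ be the total space of $\cO_X(-H)$. Contracting the zero section $E$ gives a morphism $Y\to V$ to the affine cone over $X$. For $\Theta=\pi^*B+(1-\epsilon)E$ we have
\[
K_Y+\Theta\sim_\Q\pi^*(K_X+B+A).
\]
Thus the effect of the ample divisor is to lower the coefficient of $E$ below one. As a result no lc centre of $(Y,\Theta)$ lies over the vertex, and away from the vertex $Y\to V$ is an isomorphism. The theorem of Birkar and Hacon--Xu (Theorem~\ref{t-relative} below) therefore shows that the log canonical ring of $(Y,\Theta)$ is finitely generated. Up to truncation this ring is
\[
\bigoplus_{m,j\ge0}H^0\bigl(X,\,m(K_X+B+A)+jH\bigr).
\]
If $K_X+B+A$ is pseudo-effective, finite generation of this bigraded ring produces a model on which it is semi-ample. For general $f$ and real coefficients we use a sum of several line bundles in place of one.

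Apart from standard consequences of \cite{BCHM}, Theorem~\ref{t-relative} is the only deep input. It is older than Theorem~\ref{t-main}, and Hu's proof also rests on it, in a stronger form \cite[Theorem 3.2]{Hu}. It involves no polarisation, and applied to $f$ itself it gives no information. The passage from Theorem~\ref{t-relative} to Theorem~\ref{t-main} is proved here in full, with no induction on the dimension, no adjunction and no new termination argument.

The closest precedent we know for the construction is the second proof of \cite[Lemma 3.2]{FG}, which Fujino and Gongyo credit to their referee. There the blown-up cone is used to deduce non-vanishing for $K_X$ from the finite generation \emph{conjecture} in one dimension higher, and $E$ has coefficient one. Our observation is that a polarisation moves this construction into the range where \cite{B,HX} apply. Encoding a multigraded ring by a split bundle is a familiar device, used for instance in Park's appendix to \cite{Hu}. The way from multigraded finite generation to birational models is due to \cite{ELMNP,CL,KKL}; Section~\ref{s-models} includes a direct proof of the case we need.

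\medskip
\textbf{Log canonical Fano pairs.}
The construction also gives the next statement directly. It was conjectured by Cascini and Gongyo \cite[Conjecture 4.1]{CG}, and Park deduced it from Corollary~\ref{c-main} in the appendix to \cite{Hu}.

\begin{cor}\label{c-fano}
If $(X,B)$ is a $\Q$-factorial projective lc pair with $-(K_X+B)$ ample, then $X$ is a Mori dream space.
\end{cor}

\section{Preliminaries}

\textbf{Pairs and models.}
For singularities of pairs we follow \cite{KM}, except that $a(\Gamma,X,\Delta)$ denotes the log discrepancy. The notation $D\sim_\R0/Z$ means that $D$ is $\R$-linearly equivalent to the pull-back of an $\R$-Cartier divisor on $Z$, and similarly for $\Q$. A birational map is a \emph{birational contraction} if it extracts no divisor.

Models are understood as in \cite[Definitions 2.1 and 2.2]{B}, which is also the convention of \cite{Hu}. Let $(X,\Delta)$ be a projective lc pair and $\phi\colon X\bir X'$ a birational map to a normal projective variety. Let $\Delta'$ be the birational transform of $\Delta$ plus the reduced exceptional divisor of $\phi^{-1}$, and assume that $K_{X'}+\Delta'$ is $\R$-Cartier. Consider the inequality
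\begin{equation}\label{e-disc}
a(\Gamma,X,\Delta)\le a(\Gamma,X',\Delta').
\end{equation}
The pair $(X',\Delta')$ is
\begin{itemize}
\item a \emph{weak lc model} if $K_{X'}+\Delta'$ is nef and \eqref{e-disc} holds for all $\phi$-exceptional prime divisors $\Gamma$ on $X$;
\item a \emph{good minimal model} if it is $\Q$-factorial dlt, $K_{X'}+\Delta'$ is semi-ample, and \eqref{e-disc} holds strictly for all such $\Gamma$;
\item a \emph{Mori fibre space} if it is $\Q$-factorial dlt, it has a $(K_{X'}+\Delta')$-negative extremal contraction to a variety of smaller dimension, and \eqref{e-disc} holds for all $\Gamma$ over $X$, strictly for the $\phi$-exceptional ones on $X$.
\end{itemize}
Models over a base are defined in the same way.

\medskip
\textbf{Divisorial rings.}
Put $\N=\Z_{\ge0}$. For Cartier divisors $D_0,\dots,D_r$ on a normal variety $X$ we write
\[
R(X;D_0,\dots,D_r)=\bigoplus_{u\in\N^{r+1}}H^0(X,u_0D_0+\dots+u_rD_r).
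\]

\medskip
\textbf{Results from the minimal model program.}
We quote two statements. The sources work over $\mathbb C$, and as usual the statements pass to $k$ by the Lefschetz principle.

\begin{thm}[{\cite[Theorem 1.1]{HX}, \cite[Theorem 1.4]{B}}]\label{t-relative}
Let $g\colon Y\to V$ be a surjective projective morphism of normal quasi-projective varieties, and let $(Y,\Theta)$ be an lc pair with $\Theta$ a $\Q$-divisor. Suppose that there is a non-empty open set $U\subseteq V$ such that $K_Y+\Theta\sim_\Q0$ over $U$ and every lc centre of $(Y,\Theta)$ meets $g^{-1}U$. Then $(Y,\Theta)$ has a good minimal model over $V$.

In particular, if $V$ is affine, then $R(Y;d(K_Y+\Theta))$ is a finitely generated $k$-algebra for every sufficiently divisible integer $d>0$.
\end{thm}

This is Birkar's formulation; the ACC hypothesis in \cite{B} was proved in \cite{HMX}. It also follows by applying \cite[Theorem 1.1]{HX} to a $\Q$-factorial dlt blow-up, which is its own good minimal model over $U$. We use only the last sentence of the theorem.

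\begin{lem}[{\cite{BCHM}, \cite{B}}]\label{l-standard}
Let $(X,\Delta)$ be a projective lc pair, with $\Delta$ an $\R$-divisor.
\begin{enumerate}
\item If $K_X+\Delta$ is not pseudo-effective, then $(X,\Delta)$ has a Mori fibre space.
\item If $(X,\Delta)$ has a weak lc model $(X',\Delta')$ with $K_{X'}+\Delta'$ semi-ample, then it has a good minimal model.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), run a minimal model program with scaling of an ample divisor on a $\Q$-factorial dlt blow-up. The scaling numbers are bounded below by the pseudo-effective threshold, which is positive. So the program terminates by \cite{BCHM} (see \cite[Theorem 1.9(ii)]{B}), necessarily with a Mori fibre space. Part (2) is \cite[Corollary 3.7]{B}: the log minimal model constructed there has a crepant morphism to $(X',\Delta')$, so it is good.
\end{proof}

\textbf{Rational boundaries.}
The usual polytope argument, which goes back to Shokurov, moves all irrational coefficients into the ample divisor.

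\begin{lem}\label{l-rational}
Let $f\colon X\to Z$ be a surjective morphism of normal projective varieties, $(X,B)$ an lc pair with $K_X+B\sim_\R0/Z$, and $A_Z$ an ample $\R$-divisor on $Z$. Then there are a $\Q$-divisor $B'\ge0$ on $X$ and an ample $\R$-divisor $A_Z'$ on $Z$ such that $(X,B')$ is lc, $K_X+B'\sim_\Q0/Z$, and
\[
K_X+B+f^*A_Z\sim_\R K_X+B'+f^*A'_Z .
\]
\end{lem}

\begin{proof}
Write $B=\sum b_iB_i$ with $B_i$ prime. There are finitely many Cartier divisors $C_j$ on $Z$, rational functions $\varphi_l$ on $X$, and real numbers $c_j,e_l$ with
\[
K_X+\sum b_iB_i=\sum c_jf^*C_j+\sum e_l\divi(\varphi_l).
\]
Viewed as a condition on $(b,c,e)$, this equation defines a rational affine subspace. On it, the log discrepancies of $(X,\sum b_iB_i)$ on a fixed log resolution of $(X,\sum B_i)$ are affine functions with rational coefficients. Hence the points with all $b_i\ge0$ and $(X,\sum b_iB_i)$ lc form a rational polyhedron. Choose a rational point $(b',c',e')$ of this polyhedron so close to the original point that $A_Z'=A_Z+\sum(c_j-c_j')C_j$ is ample, and put $B'=\sum b_i'B_i$.
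\end{proof}

\section{Finite generation on the cone}

The following proposition is the main step.

\begin{prop}\label{p-fg}
Let $f\colon X\to Z$ be a surjective morphism of normal projective varieties, and let $(X,B)$ be an lc pair with $B$ a $\Q$-divisor and $K_X+B\sim_\Q0/Z$. Let $M_1,\dots,M_r$ be base point free Cartier divisors on $X$, where $M_1=f^*H$ for a very ample divisor $H$ on $Z$. For a rational number $0<\epsilon\le1$ put
\[
L=K_X+B+\epsilon M_1 .
\]
Then $R(X;dL,M_1,\dots,M_r)$ is finitely generated for every sufficiently divisible integer $d>0$.
\end{prop}

\begin{proof}
\emph{Step 1. The pair.}
Consider the vector bundle
\[
\pi\colon Y=\Spec_X\bigoplus_{u\in\N^r}\cO_X(u_1M_1+\dots+u_rM_r)\longrightarrow X .
\]
Local generators of the sheaves $\cO_X(M_i)$ give fibre coordinates $t_1,\dots,t_r$. Let $E_i\subset Y$ be the Cartier divisor $\{t_i=0\}$. Then $E_i\sim-\pi^*M_i$ and $K_Y\sim\pi^*(K_X+\sum M_i)$. So the divisor
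\[
\Theta=\pi^*B+(1-\epsilon)E_1+E_2+\dots+E_r
\]
satisfies
\begin{equation}\label{e-K}
K_Y+\Theta\sim_\Q\pi^*L .
\end{equation}

Locally over $X$, the pair $(Y,\Theta+\epsilon E_1)$ is the product of $(X,B)$ and $(\mathbb A^r,\{t_1\cdots t_r=0\})$. It is therefore lc, as one sees by pulling back a log resolution of $(X,B)$. Since $\epsilon>0$ and $E_1$ is effective and Cartier, $(Y,\Theta)$ is lc and none of its lc centres is contained in $E_1$.

\emph{Step 2. The morphism to the cone.}
As the $M_i$ are base point free, their global sections embed $Y$ as a closed subvariety of $X\times\mathbb A^N$ for some $N$. Thus $Y\to\mathbb A^N$ is projective. Its Stein factorisation gives a surjective projective morphism
\[
g\colon Y\to V=\Spec H^0(Y,\cO_Y)
\]
onto a normal affine variety.

Embed $Z$ in $\mathbb P^l$ by a basis $z_0,\dots,z_l$ of $H^0(Z,H)$. Each $f^*z_j$ lies in the summand $H^0(X,M_1)$ of $H^0(Y,\cO_Y)$, so it defines a regular function $\zeta_j$ on $V$. In a local trivialisation, $g^*\zeta_j=t_1\cdot\pi^*f^*z_j$. Let $U\subseteq V$ be the open set where some $\zeta_j$ is non-zero, and let $h=[\zeta_0:\dots:\zeta_l]\colon U\to\mathbb P^l$. The local formula shows that
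\[
g^{-1}U=Y\setminus E_1,\qquad h\circ g=f\circ\pi\ \text{ on } g^{-1}U .
\]
Since $g$ is surjective, $h$ maps $U$ into $Z$. Now $L\sim_\Q f^*L_Z$ for a $\Q$-Cartier divisor $L_Z$ on $Z$, so \eqref{e-K} gives $K_Y+\Theta\sim_\Q g^*h^*L_Z$ on $g^{-1}U$. That is, $K_Y+\Theta\sim_\Q0$ over $U$.

\emph{Step 3. The ring.}
By Step 1 every lc centre of $(Y,\Theta)$ meets $g^{-1}U$, so Theorem~\ref{t-relative} applies. Together with \eqref{e-K}, it shows that for sufficiently divisible $d$ the ring
\[
\bigoplus_{m\in\N}H^0(Y,\pi^*(mdL))=\bigoplus_{m\in\N}\ \bigoplus_{u\in\N^r}H^0\Bigl(X,mdL+\sum u_iM_i\Bigr)
\]
is finitely generated. The equality is the projection formula, and the right hand side is $R(X;dL,M_1,\dots,M_r)$.
\end{proof}

\begin{rem}
For $\epsilon=0$ the divisor $E_1$ would be an lc centre disjoint from $g^{-1}U$, and Theorem~\ref{t-relative} would not apply. This is the difference from the situation of \cite{FG}.
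\end{rem}

\section{From finite generation to good minimal models}\label{s-models}

The next proposition uses no minimal model theory. It is known in substance, see \cite[Section 4]{ELMNP}, \cite{CL} and \cite{KKL}. We prove it because we need it for real divisors on varieties which may not be $\Q$-factorial.

\begin{prop}\label{p-model}
Let $D_0,\dots,D_r$ be Cartier divisors on a normal projective variety $X$ such that $D_r$ is ample and $R=R(X;D_0,\dots,D_r)$ is finitely generated. Let $D$ be a pseudo-effective $\R$-Cartier divisor with $D\sim_\R\sum a_iD_i$ for real numbers $a_i\ge0$. Then there is a birational contraction $\phi\colon X\bir X'$ to a normal projective variety such that $D'=\phi_*D$ is $\R$-Cartier and semi-ample, and
\[
p^*D\ge q^*D'
\]
on some common resolution $X\xleftarrow{\,p\,}W\xrightarrow{\,q\,}X'$.
\end{prop}

\begin{proof}
For $u\in\R^{r+1}$ write $D(u)=\sum u_iD_i$, so that $D\sim_\R D(a)$. Choose non-zero homogeneous generators $s_1,\dots,s_n$ of $R$, of degrees $v_1,\dots,v_n\in\N^{r+1}\setminus\{0\}$. Let $\cC\subseteq\R^{r+1}$ be the cone spanned by the $v_j$.

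\emph{Step 1. Orders of vanishing.}
For $u\in\cC$ and a prime divisor $\Gamma$ over $X$ put
\[
Q(u)=\Bigl\{x\in\R_{\ge0}^n \Bigm| \sum x_jv_j=u\Bigr\},\qquad
o_\Gamma(u)=\min_{x\in Q(u)}\sum x_j\ord_\Gamma(s_j).
\]
The set $Q(u)$ is a non-empty polytope, and it is rational if $u$ is. We claim:
\begin{enumerate}
\item[(i)] If $0\ne s\in R_u$, then $u\in\cC$ and $\ord_\Gamma(s)\ge o_\Gamma(u)$ for all $\Gamma$.
\item[(ii)] Every rational point of $\cC$ has a positive multiple $w\in\N^{r+1}$ such that, for each $\Gamma$, some $0\ne s\in R_w$ has $\ord_\Gamma(s)=o_\Gamma(w)$.
\item[(iii)] $\cC$ is a finite union of rational polyhedral cones, on each of which all the functions $o_\Gamma$ are linear.
\end{enumerate}
Claim (i) holds because $R_u$ is spanned by the monomials $\prod s_j^{x_j}$ with $x\in Q(u)\cap\Z^n$. For (ii), choose the multiple $w$ so that $Q(w)$ has integral vertices. The minimum is attained at a vertex, and we take the corresponding monomial.

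For (iii), let $\cC_J$ be the cone spanned by $\{v_j\}_{j\in J}$, where $J\subseteq\{1,\dots,n\}$. For $u\in\cC$ let $\sigma(u)$ be the intersection of all the $\cC_J$ that contain $u$. The cones $\sigma(u)$ are rational polyhedral, finite in number, and cover $\cC$. Fix $u$ and $\Gamma$, take a minimiser $x\in Q(u)$, and let $J=\{j\mid x_j>0\}$. Any $y\in\R^n_{\ge0}$ supported in $J$ is a minimiser in $Q(\sum y_jv_j)$. Indeed, if a point $y'$ of that polytope gave a smaller value than $y$, then for small $\delta>0$ the point $x+\delta(y'-y)\in Q(u)$ would give a smaller value than $x$. Hence $o_\Gamma(\sum y_jv_j)=\sum y_j\ord_\Gamma(s_j)$ for all such $y$. So $o_\Gamma$ is linear on $\cC_J$, which contains $\sigma(u)$.

\emph{Step 2. Choice of a cone.}
The divisor $D(a)+tD_r$ is big for every $t>0$, and bigness is an open condition. So $a$ is the limit of a sequence of points $b\in\Q_{\ge0}^{r+1}$ with $D(b)$ big. These points lie in $\cC$ by (i), and one of the cones in (iii) contains a subsequence. This cone $\sigma$ is closed, so it contains both $a$ and a rational point $b$ with $D(b)$ big.

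Choose generators $w_1,\dots,w_l$ of $\sigma$ with the property in (ii), and put $w=\sum w_i$. For an integer $m\gg0$ we have $mw-b\in\sigma$, so by (ii) a multiple of $D(mw-b)$ has a non-zero section. Therefore $D(w)$ is big.

\emph{Step 3. Construction of the model.}
Take a resolution $p\colon W\to X$ such that
\[
p^*|D(w_i)|=|P_i|+N_i\qquad(1\le i\le l),
\]
where $|P_i|$ is base point free and $N_i$ is the fixed part. By (i) and (ii), $\mult_\Gamma N_i=o_\Gamma(w_i)$ for every prime divisor $\Gamma$ on $W$. Put $P=\sum P_i$ and $N=\sum N_i$, so that $P+N\sim p^*D(w)$. Linearity on $\sigma$ gives $\mult_\Gamma(mN)=o_\Gamma(mw)$ for all $m\ge1$. By (i), every section of $mp^*D(w)$ thus vanishes along $mN$. If $E$ is the reduced exceptional divisor of $p$, we get
\begin{equation}\label{e-h0}
h^0(W,mP)=h^0(X,mD(w))=h^0(W,mP+mN+E)
\end{equation}
for all $m\ge1$. In particular $P$ is big.

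Let $q\colon W\to X'$ be the contraction in the Stein factorisation of the product of the morphisms defined by the $|P_i|$. Then $P_i\sim q^*P_i'$ with $P_i'$ base point free, and $P'=\sum P_i'$ is ample. As $P$ is big, $q$ is birational.

Every component $\Gamma$ of $N+E$ is $q$-exceptional. Otherwise the inclusion $\cO_{X'}\subseteq q_*\cO_W(\Gamma)$ would be strict. Twisting by $mP'$ with $m\gg0$ would give $h^0(W,mP+\Gamma)>h^0(W,mP)$, contrary to \eqref{e-h0}. In particular $\phi=q\circ p^{-1}$ is a birational contraction.

Finally write $a=\sum c_iw_i$ with real $c_i\ge0$. The divisor $F=\sum c_iN_i$ is effective and $q$-exceptional, and $p^*D-F\sim_\R q^*\sum c_iP_i'$. Principal divisors on $W$ are pull-backs of principal divisors on $X'$. Hence
\[
p^*D=q^*D'+F
\]
for some $D'\sim_\R\sum c_iP_i'$. This $D'$ is $\R$-Cartier and semi-ample, and pushing forward by $q$ shows that $D'=\phi_*D$.
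\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma~\ref{l-standard}(1) we may assume that $K_X+\Delta$ is pseudo-effective. The divisor $A\sim_\R f^*A_Z$ is effective and $\R$-Cartier, so $(X,B)$ is lc and $K_X+B\sim_\R0/Z$. Take $B'$ and $A_Z'$ as in Lemma~\ref{l-rational}, and write
\[
A_Z'=a_1H_1+\dots+a_{r-1}H_{r-1}
\]
with $r\ge2$, real numbers $a_i>0$ and very ample divisors $H_i$ on $Z$. Put $M_i=f^*H_i$ for $i<r$, and let $M_r$ be a very ample divisor on $X$. Choose a rational number $0<\epsilon\le\min\{1,a_1\}$ and put $L=K_X+B'+\epsilon M_1$.

By Proposition~\ref{p-fg}, the ring $R(X;dL,M_1,\dots,M_r)$ is finitely generated for some $d>0$ with $dL$ Cartier. Moreover
\[
K_X+\Delta\sim_\R\frac1d\,(dL)+(a_1-\epsilon)M_1+\sum_{1<i<r}a_iM_i ,
\]
and all coefficients on the right are non-negative. So Proposition~\ref{p-model} applies to $D=K_X+\Delta$. It gives a birational contraction $\phi\colon X\bir X'$ such that, with $\Delta'=\phi_*\Delta$, the divisor $K_{X'}+\Delta'$ is semi-ample and $p^*(K_X+\Delta)\ge q^*(K_{X'}+\Delta')$. This inequality gives \eqref{e-disc}, so $(X',\Delta')$ is a weak lc model of $(X,\Delta)$. By Lemma~\ref{l-standard}(2), $(X,\Delta)$ has a good minimal model.
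\end{proof}

\section{Cox rings of log canonical Fano pairs}

\begin{proof}[Proof of Corollary \ref{c-fano}]
Kodaira vanishing for lc pairs \cite[Theorem 8.1]{F} gives $H^1(X,\cO_X)=0$, so $\Pic(X)_\Q=N^1(X)_\Q$. By \cite[Proposition 2.9]{HK}, a $\Q$-factorial projective variety with this property is a Mori dream space if and only if a Cox ring of it is finitely generated.

By Lemma~\ref{l-rational}, applied with $f=\mathrm{id}_X$ and $A_Z=-(K_X+B)$, we may assume that $B$ is a $\Q$-divisor. Choose an integer $e>0$ such that $H=-e(K_X+B)$ is very ample. Choose Cartier divisors $G_1=H,G_2,\dots,G_\rho$ whose classes form a basis of $\Pic(X)_\Q$, and an integer $n$ such that all $nH\pm G_j$ are base point free.

Apply Proposition~\ref{p-fg} with $f=\mathrm{id}_X$ and $\epsilon=\frac1{2e}$, so that $L=-\frac1{2e}H$. We find that
\[
R(X;\,-cH,\ H,\ nH\pm G_1,\ \dots,\ nH\pm G_\rho)
\]
is finitely generated for some integer $c>0$. The listed divisors generate the group $\Lambda=\bigoplus\Z G_j$ as a monoid. Hence this ring surjects onto the Cox ring $\bigoplus_{G\in\Lambda}H^0(X,G)$, which is therefore finitely generated.
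\end{proof}

\end{document}
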